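\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\cN{\mathcal N}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\fa{\mathfrak a}
\newcommand\sH{\mathsf H}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Weyl Quantization of Symmetric Domains:\\
Invertibility and Exact Moyal Products}
\author{Claude}
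\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Weyl calculus is invertible on every real or complex bounded
symmetric domain, of arbitrary rank: the eigenvalues of the Weyl transform are
positive and decay at most polynomially, uniformly in the deformation parameter.
Hence the Moyal product and its real analogue, the star restriction, are genuine
operations on fixed Fr\'echet spaces of smooth functions. In the complex case the
kernel of the product has the WKB expansion predicted by Weinstein, and we compute
its leading amplitude.
\end{abstract}

\section{Introduction}

A covariant quantization of a Hermitian symmetric space $B$ of non-compact type
turns functions $f$ into operators $\mathcal A_f$ on a weighted Bergman space
$H^2_\nu(B)$. Its star product is meant to solve
$\mathcal A_{f*g}=\mathcal A_f\mathcal A_g$. For a real form $B_\R\subset B_\C$ of
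such a space, Engli\v s and Upmeier \cite{EU} introduced a parallel equation, whose
solution they call the \emph{star restriction}. They solved it for the Toeplitz
calculus, by an asymptotic series in $1/\nu$. The obstacle to exact solutions is
that the Berezin transform has exponentially small eigenvalues.

The natural candidate for exact solutions is the \emph{Weyl calculus} $\cW_\nu$,
which quantizes a point by its geodesic symmetry. Everything then depends on lower
bounds for the eigenvalues $w_\nu(\lambda)$ of the \emph{Weyl transform}, a
normalization of $\cW_\nu^*\cW_\nu$. These eigenvalues were computed for the disc by
A.~and J.~Unterberger \cite{UU} and in rank one by Arazy and Upmeier \cite{AU1}; see
\cite{Up} for the calculus on matrix domains. In higher rank we know of no earlier
lower bound, nor of a proof that $w_\nu$ has no zeros. Accordingly,
\cite[Section~2]{EU} names only flat and rank one spaces as cases where the Moyal
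product is defined.

In this paper we settle the question for all real and complex domains, throughout
the range of the weighted Bergman spaces. With $n=\dim B_\R$, we show
(Theorem~\ref{main}) that
\begin{equation}\label{i1}
 C^{-1}(1+|\lambda|/\nu)^{-N}\le w_\nu(\lambda)\le C\nu^{n}(1+|\lambda|/\nu)^{N}.
\end{equation}
Therefore $\cW_\nu$ is an isomorphism between spaces of smooth vectors. It follows
(Theorem~\ref{exact}) that the Moyal product and, for $\nu$ above an explicit
threshold, the star restriction exist exactly, on spaces independent of $\nu$, and
that both have complete asymptotic expansions there.

The method can be seen on the interval $B_\R=(-1,1)$. There
$w_\nu=\alpha_\nu^2/\beta_\nu$, where $\alpha_\nu$ and $\beta_\nu$ are the normalized
Fourier transforms of $(\cosh 2t)^{-\nu/2}$ and $(\cosh t)^{-\nu}$. Both are
exponentially small. Their quotient, however, is proportional to
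\[
 \int_{-\pi/4}^{\pi/4}e^{\lambda\theta}(\cos2\theta)^{\nu/2-1}\,d\theta ,
\]
which has a positive integrand. In higher rank the integral for $\alpha_\nu$ still
oscillates and no product formula is available. But we find that
$\alpha_\nu/\beta_\nu$ is always the same integral, with the spherical function
evaluated on the rotated real form $iB_\R$. There the spherical function is
positive, and its growth exactly compensates the decay of $\beta_\nu^{1/2}$. The use
of holomorphic continuation for such exponential estimates is familiar from the work
of Bernstein--Reznikov \cite{BR} and Kr\"otz--Stanton \cite{KS} on automorphic forms.

Our last result concerns the WKB programme of Karasev, Weinstein and Zakrzewski.
Starting from the trace of a product of three symmetries, Weinstein \cite{We}
predicted an invariant product on $B$ whose kernel has the form
\begin{equation}\label{i2}
 \nu^{2d}\,e^{i\nu S(x,y,z)}\sum_{j\ge0}\nu^{-j}A_j(x,y,z),\qquad d=\dim_\C B,
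\end{equation}
where $S$ is the symplectic area of the geodesic triangle with midpoints $x,y,z$.
Finding the amplitude, and a function algebra on which the product is defined, was
listed as open in \cite{Bi1}. Solutions were given for a class of solvable spaces
\cite{Bi1} and for the hyperbolic plane \cite{BDS}. The non-formal products of
\cite{BG} live on all our complex domains, but are invariant under an Iwasawa
subgroup rather than the full group; see \cite{Bi2} for a recent account. In
Theorem~\ref{wkb} we prove \eqref{i2} for the Moyal product in every rank, on the
whole set where $S$ is defined, with $A_0$ in closed form.

The expansion \eqref{i2} is proved after integration against arbitrary oscillating
test functions, not pointwise. We do not determine the best exponents in
\eqref{i1}, and we do not treat the analogue of \eqref{i2} for star restrictions.

\section{Preliminaries}

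We use the Jordan-theoretic description of symmetric domains \cite{Lo}, in the
set-up of \cite{EU}. Let $B_\C\subset Z_\C$ be the unit ball of a hermitian Jordan
triple with determinant $h(z,w)$ and genus $p$. Let $z\mapsto z^\#$ be a
conjugate-linear involution preserving the triple product, with fixed sets
$B_\R\subset Z_\R$. In the \emph{real case} $Z_\C$ is irreducible. In the
\emph{complex case} $B_\C=B\times\overline B$, with $B$ irreducible of genus $p$ and
$\#$ the flip, so that $B_\R=B$.

Write $B_\R=G/K$, with $G$ the identity component of the group of automorphisms
commuting with $\#$. Let $\gamma_x\in G$ be the transvection taking $0$ to $x$. The
invariant measures are $d\mu=h(x,x)^{-p/2}dx$ on $B_\R$ and $d\mu_\C=h(z,z)^{-p}dz$
on $B_\C$. The function
\[
 \delta(z,w)=h(z,z)^{1/2}h(w,w)^{1/2}/|h(z,w)|
\]
is invariant under automorphisms of $B_\C$, with $\delta\le1$ and
$\delta\le Ce^{-c\dist}$.

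Fix a frame $e_1,\dots,e_r$ of $Z_\R$, and identify $Z_\R$ with the Cartan
complement of the Lie algebra of $K$. Then $\fa=\sum\R e_j$ is maximal abelian. Every
$X\in Z_\R$ has the form $k\sum t_je_j$ with $k\in K$, and
$\exp(X)0=\tanh X:=k\sum\tanh(t_j)e_j$. The restricted roots are among
$\pm t_i\pm t_j$, $\pm t_j$, $\pm2t_j$, and the Weyl group $W_\fa$ acts by signed
permutations. There is $m\in\{1,2\}$, with $m=2$ in the complex case, such that
$h(\sum z_je_j,\sum w_je_j)=\prod(1-z_j\overline w_j)^m$.

Throughout, $\nu>p-1$ and $\sigma=m\nu/2$. Estimates are uniform for $\nu\ge\nu_1$,
where $\nu_1>p-1$ is arbitrary but fixed. Let $H_\nu$ be the space of holomorphic
functions in $L^2(B_\C,d\mu_\nu)$, where $d\mu_\nu=C_\nu h(z,z)^\nu d\mu_\C$ is a
probability measure. Its reproducing kernel is $h^{-\nu}$, and $P_\nu$ denotes the
projection onto it. Put
\[
 k_x(z)=h(x,x)^{\nu/2}h(z,x)^{-\nu},\qquad I(z)=h(z,z^\#)^{-\nu/2}.
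\]
The group $G$ acts unitarily by $U_gF=I\cdot(F/I)\circ g^{-1}$, and $U_gk_0=k_{g0}$.
Following \cite{AU1,AU2}, put $\Omega_0(z)=I(iz)=h(z,-z^\#)^{-\nu/2}$ and
$\Omega_x=U_{\gamma_x}\Omega_0$. The \emph{Toeplitz} and \emph{Weyl calculi} are
\begin{equation}\label{calc}
 \cT_\nu f=c_\nu\int_{B_\R}f(x)\,k_x\,d\mu(x),\qquad
 \cW_\nu f=c'_\nu\int_{B_\R}f(x)\,\Omega_x\,d\mu(x).
\end{equation}
On $B_\R$ we have $k_0/I=h(x,x)^{\nu/2}$ and $\Omega_0/I=\kappa_\nu$, where
\[
 \kappa_\nu(x)=\big(h(x,x)/h(x,-x)\big)^{\nu/2}=\prod_j(\cosh2t_j)^{-\sigma}.
\]
Both functions are $\mu$-integrable, and $c_\nu$, $c'_\nu$ are the reciprocals of
their integrals. By Laplace's method, each of these constants is $\nu^{n/2}$ times
an asymptotic series in $1/\nu$ with positive leading term.

In the complex case $H_\nu$ is the space of kernels of Hilbert--Schmidt operators
on $H^2_\nu(B)$, and $G$ acts by conjugation. Then $I$ is the identity, $\cT_\nu f$
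is the usual Toeplitz operator, $\Omega_0$ is the reflection $F(z)\mapsto F(-z)$, and
$\Omega_x$ is the self-adjoint unitary operator implementing the symmetry $s_x$.

For a unitary representation of $G$, let $\|v\|_k^2$ be the sum of
$\|X_1\cdots X_jv\|^2$ over all $j\le k$, with the $X_i$ running through a basis of
the Lie algebra. Skew-symmetry of the $X_i$ gives
\begin{equation}\label{interp}
 \|v\|_k^2\le C_k\|v\|_0\|v\|_{2k}.
\end{equation}
Let $H_\nu^\infty$ and $\cS(B_\R)$ be the Fr\'echet spaces of smooth vectors in
$H_\nu$ and $L^2(B_\R,d\mu)$. The space $\cS(B_\R)$ contains $C_c^\infty$ as a dense
subspace and embeds continuously in $L^\infty$. An equivariant linear map with
$\|Lv\|_0\le C\|v\|_l$ satisfies $\|Lv\|_k\le C'\|v\|_{k+l}$ for all $k$.

Let $\sH$ be the Iwasawa projection, $g\in K\exp(\sH(g))N$, and $\varrho$ the
half-sum of positive roots. For real $\lambda\in\fa^*$ the spherical function
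$\varphi_\lambda$ satisfies $|\varphi_\lambda|\le1$ and \cite{He}
\begin{equation}\label{sym}
 \varphi_\lambda(\tanh(t+t'))=\int_K e^{(i\lambda-\varrho)\sH(\exp(-t)k)}\,
 e^{(-i\lambda-\varrho)\sH(\exp(t')k)}\,dk,\qquad t,t'\in\fa.
\end{equation}
A $W_\fa$-invariant function $q(\lambda)$ defines a Fourier multiplier $q(D)$
commuting with $G$. If $q$ has polynomial growth, $q(D)$ is continuous on
$\cS(B_\R)$, because the Laplacian $\Delta$ comes from the Casimir element. The
convolutions with $c_\nu h(x,x)^{\nu/2}$ and $c'_\nu\kappa_\nu$ are the multipliers
\[
 \beta_\nu(\lambda)=c_\nu\int h(x,x)^{\nu/2}\varphi_\lambda(x)\,d\mu(x),\qquad
 \alpha_\nu(\lambda)=c'_\nu\int\kappa_\nu(x)\varphi_\lambda(x)\,d\mu(x).
\]

We quote two results. The first gives the eigenvalues of the Berezin transform
(\cite{UUp} in the complex case; \cite{Zh,vDP,Ne,AU2} in the real case). With
$\lambda(t)=\sum\lambda_jt_j$ and $\gamma=(mp-2)/4=\max_j|\varrho_j|/2$,
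\begin{equation}\label{ber}
 \beta_\nu(\lambda)=\prod_{j=1}^r\frac{|\Gamma(\sigma-\gamma+i\lambda_j/2)|^2}
 {\Gamma(\sigma-\gamma+\varrho_j/2)\,\Gamma(\sigma-\gamma-\varrho_j/2)} .
\end{equation}
The second is the complex convexity theorem \cite{GK} (see also \cite{KS,KS2}). Let
$\mathcal O\subset\fa$ be the set where all roots have modulus less than $\pi/2$. Then
$\sH$ continues holomorphically, as a left $K$-invariant function, to a neighbourhood
of $K\exp(\fa+i\mathcal O)K$ in the complexified group, and
\begin{equation}\label{conv}
 \Im\sH(\exp(i\theta)k)\in\operatorname{conv}(W_\fa\theta),\qquad
 \theta\in\mathcal O,\ k\in K.
\end{equation}
A Euclidean factor of $B_\R$ contributes only a linear term to $\sH$.

Finally, let $RF=(F/I)|_{B_\R}$. This map is injective on holomorphic functions, and
$RF(x)=(F|k_x)$ for $F\in H_\nu$. Since $(k_y|k_x)=\delta(x,y)^\nu$, the operator
$R:H_\nu\to L^2(B_\R)$ is bounded, with $RR^*=c_\nu^{-1}\beta_\nu(D)$. As
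$\beta_\nu>0$, polar decomposition gives an equivariant bijection
$V_\nu:L^2(B_\R)\to H_\nu$ with
\begin{equation}\label{polar}
 \|V_\nu f\|^2=c_\nu\|f\|^2,\qquad RV_\nu=\beta_\nu(D)^{1/2},\qquad
 \cT_\nu=V_\nu\,\beta_\nu(D)^{1/2}.
\end{equation}
This is the generalized Segal--Bargmann transform \cite{OO,Zh}, which in the complex
case is the Stratonovich--Weyl correspondence \cite{Ca}. The eigenvalue of the Weyl
transform is
\[
 w_\nu=\alpha_\nu^2/\beta_\nu,
\]
by the product formula for link transforms \cite{AU2}. We take this as the
definition, and recover its meaning in Theorem~\ref{main}.

Section~\ref{S3} proves \eqref{i1}. Section~\ref{S4} constructs the exact products
and restrictions, and Section~\ref{S5} proves \eqref{i2}. Section~\ref{S6} contains
examples.

\section{Imaginary rotation and invertibility}\label{S3}

The integral $\cT_\nu\varphi_\lambda$ converges locally uniformly on $B_\C$, and on
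$B_\R$ it equals $\beta_\nu(\lambda)\varphi_\lambda I$. Hence $\varphi_\lambda$
extends holomorphically to $B_\C$, and there
\begin{equation}\label{eig}
 \cT_\nu\varphi_\lambda=\beta_\nu(\lambda)\,\varphi_\lambda I,\qquad\text{and likewise}
 \qquad \cT_\nu1=I .
\end{equation}
Let $Q$ be the set of all $X=k\sum\theta_je_j$ with $|\theta_j|<\pi/4$. The map
$X\mapsto\tan X$ is a diffeomorphism near $\overline Q$ and takes $Q$ onto $B_\R$. Our
first step is a form of the doubling formula of \cite{KS}.

\begin{lemma}\label{dbl}
There are smooth functions $\Psi:\overline Q\to\fa$ and
$\psi:\overline Q\to(0,\infty)$, independent of $\lambda$, such that
\[
 \varphi_\lambda(i\tan X)=\int_Ke^{\lambda(\Psi(kX))}\,\psi(kX)\,dk,\qquad X\in Q.
\]
For $\theta\in\fa\cap Q$ we have $\Psi(K\theta)\subset\operatorname{conv}(W_\fa\theta)$
and $\Psi(\theta)=\theta$, and $\Psi'(\theta)$ is the orthogonal projection onto $\fa$.
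\end{lemma}

\begin{proof}
Since $(\fa\cap\overline Q)/2\subset\mathcal O$, we may put
\[
 \Psi(X)=2\Im\sH(\exp(iX/2)),\qquad \psi(X)=e^{-2\varrho(\Re\sH(\exp(iX/2)))}.
\]
Continue \eqref{sym} analytically to $t=t'=i\theta/2$. The two factors become complex
conjugates of each other, which gives the formula. The inclusion is \eqref{conv}, and
$\Psi$ is the identity on $\fa\cap Q$.

The point $\theta$ is a vertex of the polytope $\operatorname{conv}(W_\fa\theta)$. A
smooth curve in a polytope has zero velocity when it passes through a vertex, so
$\Psi'(\theta)$ vanishes on the tangent space of $K\theta$. For regular $\theta$ this
space is $\fa^\perp$. The general case follows by continuity.
\end{proof}

In particular $\varphi_\lambda(ix)$ is positive and bounded on $B_\R$, and we can define
\[
 E_\nu(\lambda)=c'_\nu\int_{B_\R}\kappa_\nu(x)\,\varphi_\lambda(ix)\,d\mu(x)>0 .
\]

\begin{proposition}\label{rot}
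For all $\nu>p-1$ we have $\alpha_\nu=\beta_\nu E_\nu$. Hence $w_\nu=\beta_\nu E_\nu^2$.
\end{proposition}

\begin{proof}
From $h(z,w^\#)=h(w,z^\#)$ we get $h(ix,y)=h(iy,x)$ for $x,y\in B_\R$. Together with
$\cT_\nu1=I$, this gives
\[
 \kappa_\nu(x)=h(x,x)^{\nu/2}I(ix)
 =c_\nu\int_{B_\R}h(y,y)^{\nu/2}\,k_x(iy)\,d\mu(y).
\]
The integrand has modulus $\delta(x,iy)^\nu$. The totally geodesic submanifolds $B_\R$
and $iB_\R$ are orthogonal at $0$, and the curvature is non-positive. So
$\dist(x,iy)^2\ge\dist(0,x)^2+\dist(0,y)^2$, and $\delta(x,iy)^\nu$ is integrable over
$B_\R\times B_\R$ for large $\nu$. For such $\nu$, Fubini's theorem and \eqref{eig}
give
\[
 \alpha_\nu(\lambda)=c'_\nu\int h(y,y)^{\nu/2}(\cT_\nu\varphi_\lambda)(iy)\,d\mu(y)
 =\beta_\nu(\lambda)\,c'_\nu\int\kappa_\nu(y)\varphi_\lambda(iy)\,d\mu(y).
\]
After division by $c_\nu c'_\nu$, this is an identity between products of integrals
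that are holomorphic for $\Re\nu>p-1$. It therefore holds for all $\nu>p-1$.
\end{proof}

To compare the two factors of $w_\nu$, put $\ell=2+|\lambda|/\nu$ and
\[
 \Lambda(s,\lambda)=\max_{\theta\in\fa\cap Q}
 \Big(\lambda(\theta)+s\sum_j\log\cos2\theta_j\Big)
 =\sum_j\Big(\frac{\lambda_j}2\arctan\frac{\lambda_j}{2s}
 -\frac s2\log\Big(1+\frac{\lambda_j^2}{4s^2}\Big)\Big).
\]
The maximum is attained where $\tan2\theta_j=\lambda_j/2s$.

\begin{lemma}\label{est}
With $\Lambda=\Lambda(\sigma,\lambda)$, there are constants $C$, $N$ such that
\[
 C^{-1}\ell^{-N}\le e^{2\Lambda}\beta_\nu(\lambda)\le C\ell^N,\qquad
 C^{-1}\ell^{-N}\le e^{-\Lambda}E_\nu(\lambda)\le C\nu^{n/2}\ell^N .
\]
\end{lemma}

\begin{proof}
We have $\partial_s\Lambda=-\frac12\sum\log(1+\lambda_j^2/4s^2)$. So replacing $\sigma$
by a number $s\asymp\sigma$ at bounded distance from it changes $\Lambda$ by
$O(\log\ell)$.

Take $s=\sigma-\gamma$. Since $\sigma-2\gamma=1+m(\nu-p)/2$ is bounded below by a
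positive constant, the $j$-th denominator in \eqref{ber} is comparable to $\Gamma(s)^2$.
Stirling's formula, which is uniform for $\Re z\ge c>0$, then gives
\[
 \beta_\nu(\lambda)\asymp e^{-2\Lambda(s,\lambda)}\prod_j(1+\lambda_j^2/4s^2)^{-1/2}.
\]
This proves the first assertion.

For the second, substitute $x=\tan X$. The function
$\Pi(X)=h(x,x)/h(x,-x)=\prod(\cos2\theta_j)^m$ is smooth near $\overline Q$, and
$\kappa_\nu=\Pi^{\nu/2}$. By Lemma~\ref{dbl} and $K$-invariance,
\begin{equation}\label{Eint}
 E_\nu(\lambda)\asymp\nu^{n/2}\int_Qe^{\lambda(\Psi(X))}\,\Pi(X)^{(\nu-p)/2}\,dX .
\end{equation}
Fix $\nu_0\in(p-1,\nu_1)$. The function $\Pi^{(\nu_0-p)/2}$ is integrable over $Q$. By
the inclusion in Lemma~\ref{dbl} and the $W_\fa$-invariance of $\Pi$,
\[
 e^{\lambda\circ\Psi}\,\Pi^{(\nu-\nu_0)/2}\le e^{\Lambda(\sigma-m\nu_0/2,\,\lambda)} .
\]
This gives the upper bound.

For the lower bound, let $\Phi=\lambda\circ\Psi+\frac\nu2\log\Pi$, and define
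$\theta\in\fa\cap Q$ by $\tan2\theta_j=\lambda_j/2\sigma$. Then $\Phi(\theta)=\Lambda$,
and the derivative of $\Phi$ along $\fa$ vanishes at $\theta$. So does the derivative
along $\fa^\perp$, by Lemma~\ref{dbl} and the $K$-invariance of $\Pi$.

Now $\Pi(\theta)\ge c\ell^{-mr}$. Hence a ball of radius $c'\ell^{-mr}$ about $\theta$
lies in $Q$, and on it $\Pi\ge\Pi(\theta)/2$ and $\|\Phi''\|\le C\nu\ell^{2mr}$.
Consequently $\Phi\ge\Lambda-C$ on a ball of radius $c''\nu^{-1/2}\ell^{-mr}$ about
$\theta$. Restrict \eqref{Eint} to this ball and use $\Pi^{-p/2}\ge1$. We obtain
$E_\nu(\lambda)\ge c\,\ell^{-mrn}e^\Lambda$.
\end{proof}

We arrive at the main result. Put $\omega_\nu=w_\nu^{1/2}=\beta_\nu^{1/2}E_\nu$.

\begin{theorem}\label{main}
Let $B_\R$ be a real or complex bounded symmetric domain as above, of any rank, and let
$\nu_1>p-1$. There are $C$, $N$ such that \eqref{i1} holds for all $\nu\ge\nu_1$ and all
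$\lambda\in\fa^*$. For every $\nu>p-1$, the Weyl calculus extends from
$C_c^\infty(B_\R)$ to an equivariant isomorphism of Fr\'echet spaces
\[
 \cW_\nu=V_\nu\,\omega_\nu(D):\ \cS(B_\R)\longrightarrow H_\nu^\infty ,
\]
and $(\cW_\nu f|\cW_\nu g)=c_\nu\,(w_\nu(D)f|g)$.
\end{theorem}

\begin{proof}
In $w_\nu=\beta_\nu E_\nu^2$ the exponentials of Lemma~\ref{est} cancel, which gives
\eqref{i1}. Thus $\omega_\nu(D)$ is an automorphism of $\cS(B_\R)$. By \eqref{polar},
$V_\nu$ maps $\cS(B_\R)$ isomorphically onto $H^\infty_\nu$.

For $f\in C_c^\infty$, the holomorphic functions $\cW_\nu f$ and
$V_\nu\omega_\nu(D)f$ have the same image $\alpha_\nu(D)f$ under $R$. So they coincide.
The last formula follows from \eqref{polar}.
\end{proof}

\section{Exact Moyal products and Moyal restrictions}\label{S4}

In the complex case $H_\nu^\infty$ is a Fr\'echet algebra of operators, by the Leibniz
rule. Theorem~\ref{main} therefore justifies the following definition.

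\begin{definition}
For $\nu>p-1$ and $f,g\in\cS(B)$, the \emph{Moyal product} $f*_\nu g\in\cS(B)$ is the
unique solution of $\cW_\nu(f*_\nu g)=\cW_\nu(f)\,\cW_\nu(g)$.
\end{definition}

In the real case $B_\C$ is itself an irreducible complex domain. We mark the objects of
its complex case by a superscript $\C$. Thus $\cW^\C_\nu F$, for $F\in\cS(B_\C)$, is an
operator on $H_\nu$. It has to be applied to $I$, which does not lie in $H_\nu$. We use
the bound
\begin{equation}\label{Ibd}
 |I(z)|\,h(z,z)^{\nu/2}=\delta(z,z^\#)^{\nu/2}\le1 .
\end{equation}

\begin{lemma}\label{AI}
Let $\nu\ge\nu_1>2p-1$, $u\in\cS(B_\C)$ and $A=V^\C_\nu u$. As the compact set $\Sigma$
exhausts $B_\C$, the vectors $AP_\nu(1_\Sigma I)$ converge in $H_\nu$ to a limit $AI$.
There are $M$, $l$ such that $\|AI\|_k\le C_k\nu^M\|u\|_{k+l}$ for all $k$.
\end{lemma}

\begin{proof}
Let $A(z,w)$ be the kernel of $A$, and put
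$\widetilde A(z,w)=|A(z,w)|\,h(z,z)^{\nu/2}h(w,w)^{\nu/2}$. The function
$A(z,w)h(z,w)^p$, regarded as a kernel for the parameter $\nu-p>p-1$, has the same image
under $R$ as $A$ has for the parameter $\nu$. By \eqref{polar} it therefore equals
$V^\C_{\nu-p}\,q(D)u$, where $q=(\beta^\C_\nu/\beta^\C_{\nu-p})^{1/2}$. By \eqref{ber},
$q\le C(1+|\lambda|)^N$. Computing the Hilbert--Schmidt norm of this kernel, we find
\[
 \iint\widetilde A(z,w)^2\,\delta(z,w)^{-2p}\,d\mu_\C(z)\,d\mu_\C(w)
 =C_{\nu-p}^{-1}\|q(D)u\|^2\le C\|u\|_l^2 .
\]
By \eqref{Ibd}, the integral $\int A(z,w)I(w)\,d\mu_\nu(w)$, multiplied by
$h(z,z)^{\nu/2}$, is dominated by $C_\nu\int\widetilde A(z,w)\,d\mu_\C(w)$. Also
$\int\delta(z,w)^{2p}d\mu_\C(w)$ is finite and independent of $z$. The Cauchy--Schwarz
inequality and dominated convergence now give the limit and the case $k=0$. The map
$u\mapsto AI$ is $G$-equivariant, which gives the other cases.
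\end{proof}

The functions $P_\nu(1_\Sigma I)$ converge locally uniformly to $I$, and they are
bounded by $Ch(z,z)^{-\nu/2}$ because $\delta^\nu$ is integrable. Hence
$(\cT^\C_\nu F)I=P_\nu(FI)$ for $F\in\cS(B_\C)$. For compactly supported $F$, the vector
$(\cW^\C_\nu F)I$ is likewise obtained by applying the integral \eqref{calc} to $I$. So
the next definition is that of \cite{EU}, for the Weyl calculus.

\begin{definition}
Let $\nu>2p-1$, $F\in\cS(B_\C)$ and $f\in\cS(B_\R)$. The \emph{Moyal restriction}
$\rho_\nu F\in\cS(B_\R)$ and the product $F\star_\nu f\in\cS(B_\R)$ are the unique
solutions of
\[
 \cW_\nu(\rho_\nu F)=(\cW^\C_\nu F)\,I,\qquad
 \cW_\nu(F\star_\nu f)=(\cW^\C_\nu F)\,\cW_\nu f .
\]
\end{definition}

We now let $\nu\to\infty$. The next three lemmas apply to both the real and the complex
case.

\begin{lemma}\label{mult}
There are symbols $\alpha_{(j)}$, $E_{(j)}$ of invariant differential operators, with
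$\alpha_{(0)}=E_{(0)}=1$, such that for each $J$ and some $N=N(J)$,
\[
 \Big|\alpha_\nu-\sum_{j<J}\nu^{-j}\alpha_{(j)}\Big|
 +\Big|\omega_\nu-\beta_\nu^{1/2}\sum_{j<J}\nu^{-j}E_{(j)}\Big|
 \le C\nu^{-J}(1+|\lambda|)^N .
\]
For large $\nu$ we have $\alpha_\nu,\beta_\nu\ge\frac12$ on $|\lambda|\le\nu^{1/4}$.
\end{lemma}

\begin{proof}
The derivatives of $\varphi_\lambda$ of order $k$ are $O((1+|\lambda|)^k)$ near $0$, and
$|\varphi_\lambda|\le1$. Laplace's method thus expands $\alpha_\nu$ and $\beta_\nu$ with
remainders of the stated type. The coefficients are $K$-invariant differential operators
applied to $\varphi_\lambda$ at $0$, so they are symbols of invariant operators. The same
bounds show that $|\alpha_\nu-1|+|\beta_\nu-1|\le C(1+|\lambda|)\nu^{-1/2}$.

For $|\lambda|\le\nu^{1/4}$ we may therefore divide the two expansions, and so expand
$E_\nu$. For $|\lambda|>\nu^{1/4}$ every power of $\nu$ is bounded by a power of
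$|\lambda|$, and the claim follows from \eqref{i1} and $\beta_\nu\le1$.
\end{proof}

Put $f^{[J]}=\sum_{j<J}\nu^{-j}E_{(j)}(D)f$. By Lemma~\ref{mult} and \eqref{polar}, for
$f\in\cS(B_\R)$,
\begin{equation}\label{WT}
 \cW_\nu f=\cT_\nu f^{[J]}+V_\nu r_\nu,\qquad
 \|r_\nu\|_k=O(\nu^{-J})\quad\text{for all }k .
\end{equation}

\begin{lemma}\label{lap}
For $F\in\cS(B_\C)$ let $\cL_\nu F=RP_\nu(FI)$. Then
$\cL_\nu F\sim\sum\nu^{-j}\cL_{(j)}F$ in $L^2(B_\R)$. The
$\cL_{(j)}:\cS(B_\C)\to\cS(B_\R)$ are $G$-equivariant differential operators, and
$\cL_{(0)}F=F|_{B_\R}$.
\end{lemma}

\begin{proof}
By equivariance,
\[
 \cL_\nu F(x)=\int_{B_\C}F(\gamma_xz)\,I(z)\,d\mu_\nu(z)
 =C_\nu\int_{B_\C}F(\gamma_xz)\,e^{-\nu\Phi(z)}\,d\mu_\C(z),
\]
where $\Phi(z)=\frac12\log h(z,z^\#)-\log h(z,z)$. By \eqref{Ibd},
$\Re\Phi\ge-\frac12\log h(z,z)$. Thus $0$ is a non-degenerate critical point of $\Phi$
and the only zero of $\Re\Phi$.

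Near $0$ we apply the method of stationary phase \cite[Theorem~7.7.5]{Ho}. It yields
$K$-invariant differential operators applied to $F\circ\gamma_x$ at $0$. The leading one
is evaluation, since $\int I\,d\mu_\nu=1$. The remainder of order $J$ involves finitely
many derivatives of $F\circ\gamma_x$ on a fixed ball, which we bound by elliptic
regularity. The rest of the integral is exponentially small, and we bound it by the
Cauchy--Schwarz inequality. For any fixed $s\ge p$ and suitable $l$, the squared modulus
of the total remainder at $x$ is then at most
\[
 C\nu^{-2J}\int_{B_\C}\big(|F|^2+|\Delta^lF|^2\big)(z)\,\delta(x,z)^{2s}\,d\mu_\C(z),
\]
where $\Delta$ is now the Laplacian of $B_\C$.

A ball of radius $T$ in $B_\C$ meets $B_\R$ in a set of measure at most $Ce^{CT}$. Hence
$\sup_z\int_{B_\R}\delta(x,z)^{2s}d\mu(x)<\infty$ for large $s$. Integration over $x$
proves the expansion. The same bound shows that $\cL_{(j)}$ maps $\cS(B_\C)$
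continuously into $L^2(B_\R)$, and hence into $\cS(B_\R)$.
\end{proof}

\begin{lemma}\label{dec}
Let $u_\nu\in\cS(B_\R)$ satisfy $\|u_\nu\|_k\le C_k\nu^M$ for all $k$, with $M$ fixed.
Suppose that $\alpha_\nu(D)u_\nu\sim\sum\nu^{-j}v_j$ in $L^2$, with $v_j\in\cS(B_\R)$.
Then $u_\nu\sim\sum\nu^{-j}u_j$ in $\cS(B_\R)$, where the $u_j$ are determined by
$\sum_{i+j=l}\alpha_{(i)}(D)u_j=v_l$.
\end{lemma}

\begin{proof}
We may assume $M\ge0$. Let $r=u_\nu-\sum_{j<J}\nu^{-j}u_j$. By Lemma~\ref{mult},
$\|\alpha_\nu(D)r\|_0=O(\nu^{-J})$. Splitting the spectrum at $|\lambda|=\nu^{1/4}$ gives
\[
 \|r\|_0\le2\|\alpha_\nu(D)r\|_0+C_k\nu^{-k/2}\|r\|_{2k},
\]
which is $O(\nu^{-J})$ if $k$ is large. By \eqref{interp}, $\|r\|_k=O(\nu^{(M-J)/2})$ for
every $k$. Since $J$ is arbitrary, the claim follows.
\end{proof}

In the complex case, normalize the invariant Poisson bracket by
$i\{f,g\}(0)=\sum_j(\overline\partial_jf\,\partial_jg-\partial_jf\,\overline\partial_jg)(0)$,
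in coordinates where the determinant of $B$ is $1-|z|^2+\cdots$.

\begin{theorem}\label{exact}
{\rm(a)} In the complex case, for each $\nu>p-1$, the product $*_\nu$ and complex
conjugation make $\cS(B)$ an associative Fr\'echet $*$-algebra, on which $G$ acts by
automorphisms. As $\nu\to\infty$,
\[
 f*_\nu g\sim\sum_{j\ge0}\nu^{-j}C_j(f,g)\quad\text{in }\cS(B).
\]
The $C_j$ are invariant bi-differential operators, with $C_0(f,g)=fg$ and
$C_1(f,g)-C_1(g,f)=i\{f,g\}$. The operator norm of $\cW_\nu f$ tends to $\|f\|_\infty$.

{\rm(b)} In the real case, for each $\nu>2p-1$, the product $\star_\nu$ makes
$\cS(B_\R)$ a module over $(\cS(B_\C),*_\nu)$, and $\rho_\nu$ is a continuous
$G$-equivariant map with $\rho_\nu(F*_\nu F')=F\star_\nu\rho_\nu F'$. As $\nu\to\infty$,
\[
 \rho_\nu F\sim\sum_{j\ge0}\nu^{-j}\rho_{(j)}F\quad\text{in }\cS(B_\R).
\]
The $\rho_{(j)}$ are $G$-equivariant differential operators, with
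$\rho_{(0)}F=F|_{B_\R}$.
\end{theorem}

\begin{proof}
The assertions for fixed $\nu$ follow from Theorem~\ref{main} and Lemma~\ref{AI}. Here we
use $\cW_\nu\overline f=(\cW_\nu f)^*$, and $(AA')I=A(A'I)$, which is clear from the
definition of $A'I$ as a limit.

Let $u_\nu=f*_\nu g$ in case (a), and $u_\nu=\rho_\nu F$ in case (b). By \eqref{i1} and
Lemma~\ref{AI}, $\|u_\nu\|_k\le C_k\nu^M$ with $M$ independent of $k$. Put
$F_J=f^{[J]}\otimes g^{[J]}$ in case (a), and $F_J=F^{[J]}$ in case (b). In case (a),
$P_\nu(F_JI)$ is the kernel of $\cT_\nu(f^{[J]})\cT_\nu(g^{[J]})$. Apply \eqref{WT} on
$B$, respectively on $B_\C$ together with Lemma~\ref{AI}. In both cases we get
\[
 \|\cW_\nu u_\nu-P_\nu(F_JI)\|=O(\nu^{M'-J}),
\]
with $M'$ independent of $J$. Since $R\cW_\nu=\alpha_\nu(D)$ and $R$ is uniformly bounded,
$\alpha_\nu(D)u_\nu=\cL_\nu F_J+O(\nu^{M'-J})$ in $L^2$. Lemmas~\ref{lap} and~\ref{dec}
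now give the expansions and their leading terms.

In case (a), the phase $\Phi$ of Lemma~\ref{lap} is even, with quadratic part
$|z|^2+|w|^2-(z|w)$. Hence at the origin
\[
 \cL_{(1)}(f\otimes g)=\sum_j\big(g\,\partial_j\overline\partial_jf
 +f\,\partial_j\overline\partial_jg+\overline\partial_jf\,\partial_jg\big).
\]
The contributions of $E_{(1)}$ and $\alpha_{(1)}$ to $C_1$ are symmetric in $f$ and $g$.
This gives the Poisson bracket.

Finally, \eqref{WT} with large $J$ shows that $\cW_\nu f-\cT_\nu f=O(1/\nu)$ in operator
norm. Also $\|\beta_\nu(D)f\|_\infty\le\|\cT_\nu f\|\le\|f\|_\infty$, and
$\beta_\nu(D)f\to f$ pointwise.
\end{proof}

\section{Oscillatory integrals: the complex case}\label{S5}

From now on $B\subset Z\cong\C^d$ is an irreducible complex domain, with characteristic
multiplicities $a$, $b$. The symbols $h$ and $k_z$ now refer to $B$ and $H^2_\nu(B)$. We
take the inner product with $h(z,z)=1-|z|^2+\cdots$ and its Lebesgue measure. Then
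$d\mu=h(z,z)^{-p}dz$, $c_\nu\sim(\nu/\pi)^d$ and $c'_\nu\sim(2\nu/\pi)^d$. Polar
coordinates are taken with $t_j\ge0$, and
\begin{equation}\label{pol}
 d\mu=C\prod_j\sinh^{2b+1}t_j\,\cosh t_j\prod_{i<j}|\sinh^2t_i-\sinh^2t_j|^a\,dt\,dk .
\end{equation}

For $X\in Z$, let $U_{sX}$ ($s\in\R$) be the unitary group
\[
 U_{sX}F=\big(\det\exp(-sX)'\big)^{\nu/p}\,F\circ\exp(-sX),
\]
with the branch that is positive at $0$. Then $\Omega_x=U_{2X}\Omega_0$ for $x=\tanh X$.
For $z=k\sum\tanh(t_j)e_j$, let $z^z=k\sum\sinh(t_j)\cosh(t_j)e_j$ be the quasi-inverse.
Differentiating, and using $\partial_X\log h(z,z)=-(X|z^z)$ and $z+Q_zz^z=z^z$ (with
$Q_z$ the quadratic representation), we obtain
\begin{equation}\label{mom}
 \tfrac{d}{ds}\big|_{s=0}(U_{sX}k_z|k_z)=-2i\nu\Im(X|z^z).
\end{equation}

Let $\cN$ be the Euler operator. We regularize traces by the trace class operators
$e^{-2\eta\cN}$, $\eta>0$, and use a standard form of the Atiyah--Bott formula
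\cite{AB}.

\begin{lemma}\label{lef}
Let $U$ be a product of symmetries $\Omega_x$, and write
$e^{-2\eta\cN}UF=\psi\cdot F\circ\phi$. Then $\phi$ has a unique fixed point $v\in B$, and
\[
 \tr(e^{-2\eta\cN}U)=\psi(v)/\det(1-\phi'(v)).
\]
\end{lemma}

\begin{proof}
The set $\phi(B)$ is relatively compact in $B$, so $v$ exists and is unique by the
Earle--Hamilton theorem. After a unitary conjugation we may assume $v=0$. By the Schwarz
lemma, $\phi'(0)$ has spectral radius less than $1$. Homogeneous polynomials of different
degrees are orthogonal, and the compression of the operator to each degree is
$F\mapsto\psi(0)F\circ\phi'(0)$. Summing the traces gives the formula.
\end{proof}

For $0\le i\le j\le r$ with $j\ge1$, let $d_{ij}$ be the dimension of the Peirce space
$Z_{ij}$. Thus $d_{jj}=1$, $d_{0j}=b$, and $d_{ij}=a$ otherwise. For
$u=(u_0,\dots,u_r)$ put
\[
 P(u)=\prod(1-e^{-u_i-u_j})^{d_{ij}},\qquad P_0(u)=\prod(u_i+u_j)^{d_{ij}} .
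\]

\begin{proposition}\label{two}
The operator $w_\nu(D)$ is convolution with $(c_\nu'^2/c_\nu)\chi_\nu$, where
\[
 \chi_\nu(x)=e^{-2\nu\sum t_j}/P(0,2t_1,\dots,2t_r).
\]
\end{proposition}

\begin{proof}
By \eqref{pol}, $\chi_\nu\,d\mu\le Ce^{-2(\nu-p+1)\sum t_j}dt\,dk$, so $\chi_\nu$ is
integrable. Let $\Omega^\eta=e^{-2\eta\cN}\Omega_0$ and
$\chi^\eta(x)=\tr(\Omega^\eta\Omega_x)=\tr(e^{-2\eta\cN}U_{-2X})$.

For $X=\sum t_je_j$, the map $\phi$ of Lemma~\ref{lef} is
$z\mapsto\exp(2X)(e^{-2\eta}z)$. It acts on the polydisc spanned by the frame by real
M\"obius maps of half-trace $\cosh u_j:=\cosh\eta\cosh2t_j$. Their derivatives at the
fixed point are $e^{-2u_j}$. With $u_0=\eta$, it follows that $\phi'(v)$ acts on
$Z_{ij}$ by $e^{-u_i-u_j}$, and that $\psi(v)=\prod_{j\ge1}e^{-\nu(u_j-\eta)}$. Hence
\begin{equation}\label{chieta}
 \chi^\eta(x)=e^{-\nu\sum_{j\ge1}(u_j-\eta)}/P(u).
\end{equation}
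Since $u_j\ge2t_j$, we have $\chi^\eta\le e^{\nu r\eta}\chi_\nu$. So
$\chi^\eta\to\chi_\nu$ in $L^1$ as $\eta\to0$. Similarly,
$\kappa^\eta:=R\Omega^\eta=(h(x,x)/h(x,-e^{-2\eta}x))^\nu$ tends to $\kappa_\nu$ in $L^1$.

Write $\Omega^\eta=V_\nu f^\eta$, so that $\beta_\nu(D)^{1/2}f^\eta=\kappa^\eta$. For
radial $g\in C_c^\infty$, Theorem~\ref{main} gives
\[
 c'_\nu\int g\,\chi^\eta\,d\mu=\tr(\Omega^\eta\,\cW_\nu g)
 =c_\nu\,(\omega_\nu(D)g|f^\eta).
\]
By the Plancherel theorem, the spherical transforms satisfy
$c'_\nu\widehat{\chi^\eta}=c_\nu E_\nu\widehat{\kappa^\eta}$. Letting $\eta\to0$, we get
$c'_\nu\widehat{\chi_\nu}=(c_\nu/c'_\nu)E_\nu\alpha_\nu=(c_\nu/c'_\nu)w_\nu$.
\end{proof}

The scaling limit of this kernel is
$\chi_*(X)=e^{-2\sum t_j}/P_0(0,2t_1,\dots,2t_r)$, $X\in Z$. For a real linear form
$\xi$ on $Z$ put
\[
 w_*(\xi)=(4/\pi)^d\int_Z\chi_*(X)\,e^{i\xi(X)}\,dX .
\]
This is a smooth even function. We evaluate it by an instance of Kirillov's character
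formula (cf.~\cite{Ro}). Let
\[
 \cD(z)=\prod_j\cosh2t_j\,\cosh^{2b}t_j
 \prod_{i<j}\big(\cosh(t_i+t_j)\cosh(t_i-t_j)\big)^a,
 \qquad z=k\sum\tanh(t_j)e_j .
\]

\begin{lemma}\label{symb}
Every $\xi$ has the form $4\Im(\cdot|z^z)$ for a unique $z\in B$, and then
$w_*(\xi)=1/\cD(z)$.
\end{lemma}

\begin{proof}
The map $z\mapsto y=z^z$ is a bijection from $B$ to $Z$. In polar coordinates,
$dy=C\prod y_j^{2b+1}\prod_{i<j}|y_i^2-y_j^2|^a\prod dy_j\,dk$, with the constant $C$ of
\eqref{pol}. Substituting $y_j=\sinh t_j\cosh t_j$ gives $dy=\cD(z)\,d\mu(z)$.

Fix $\varepsilon>0$ and put $\eta=\varepsilon/\nu$. We compute the limit of
$\nu^{-d}\tr(e^{-2\eta\cN}U_{-2X/\nu})$ in two ways. By \eqref{chieta} it is
\[
 \chi_*^\varepsilon(X)=e^{-\sum_{j\ge1}(u_j-\varepsilon)}/P_0(u),\qquad
 u_0=\varepsilon,\quad u_j=\sqrt{\varepsilon^2+4t_j^2}.
\]
The trace also equals $c_\nu\int(U_{-2X/\nu}k_z|e^{-2\eta\cN}k_z)\,d\mu(z)$. The
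integrand is the $\nu$-th power of a fixed smooth function of $(X/\nu,\eta,z)$. By
\eqref{mom} it tends to $\exp(4i\Im(X|z^z)-2\varepsilon\sum s_j)$, where
$s_j=\sinh^2t_j(z)$. For $\nu\ge\nu_0$, with $\nu_0$ large, its modulus is at most
\[
 \|e^{-2\eta\cN}k_z\|=\prod_j\big(1+(1-e^{-4\eta})s_j\big)^{-\nu/2}
 \le\prod_j(1+\varepsilon s_j/\nu_0)^{-\nu_0/2},
\]
which is integrable. Therefore
\[
 \chi_*^\varepsilon(X)=\pi^{-d}\int_Ze^{4i\Im(X|y)}\,e^{-2\varepsilon\sum s_j}\,
 \cD(z)^{-1}\,dy .
\]
Apply Fourier inversion and let $\varepsilon\to0$. Since
$\chi_*^\varepsilon\le e^{r\varepsilon}\chi_*$, we have $\chi_*^\varepsilon\to\chi_*$ in
$L^1$, and the claim follows.
\end{proof}

\begin{lemma}\label{transp}
Let $\Phi\in C^\infty(B)$ be real. There are differential operators $L_j^\Phi$, depending
locally and $G$-equivariantly on $\Phi$, such that for $A\in C_c^\infty(B)$,
\[
 w_\nu(D)(Ae^{i\nu\Phi})=e^{i\nu\Phi}\sum_{j<J}\nu^{-j}L^\Phi_jA+O(\nu^{-J})
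 \quad\text{in }L^2(B).
\]
The operator $L_0^\Phi$ is multiplication by $w_*(d(\Phi\circ\gamma_x)_0)>0$. The
expansion is uniform if $A$ and $\Phi$ depend smoothly on a parameter in a compact set,
with $A$ supported in a fixed compact set.
\end{lemma}

\begin{proof}
Use Proposition~\ref{two}, and write the variable of integration at $x$ as
$\gamma_x\tanh(Y/\nu)$. The part $|Y|>\nu$ of the kernel has exponentially small $L^1$
norm and may be discarded. What remains is supported in a fixed compact set of points $x$.

For $|Y|\le\nu$, the measure $(c_\nu'^2/c_\nu)\chi_\nu\,d\mu$ equals
$(4/\pi)^d\chi_*(Y)\,dY$ times two factors. One is a constant with an asymptotic
expansion $1+O(1/\nu)$. The other is a smooth function of
$(t_1(Y),\dots,t_r(Y))/\nu$, equal to $1$ at the origin. Apply Taylor's formula in
$1/\nu$ to this function and to
\[
 A(\gamma_x\tanh(Y/\nu))\,
 \exp\big(i\nu[\Phi(\gamma_x\tanh(Y/\nu))-\Phi(x)]\big).
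\]
The coefficients and remainders are bounded by powers of $1+|Y|$, and $\chi_*$ has finite
moments of all orders. Termwise integration gives the expansion. The positivity of
$L_0^\Phi$ is Lemma~\ref{symb}.
\end{proof}

Let $\cE$ be the set of triples $(x,y,z)$ that are the midpoints of the sides of exactly
one geodesic triangle. Its vertices are $v_1$, $v_2=s_xv_1$ and $v_3=s_yv_2$, where $v_1$
is fixed by $\tau=s_zs_ys_x$. The fixed set of an isometry of $B$ is connected and totally
geodesic. Uniqueness therefore means $\det(1-\tau'(v_1))\ne0$. So $\cE$ is open, it
contains the diagonal, and $v_1$ is smooth on it. Weinstein's phase is
\[
 S(x,y,z)=-\arg h(v_1,v_2)-\arg h(v_2,v_3)-\arg h(v_3,v_1),
\]
where $\arg h$ is the continuous branch vanishing on the diagonal. It is the area of the
triangle for the invariant form $i\partial\overline\partial\log h$ \cite{DT,CO}. The next
proposition makes the trace computation of \cite{We} precise.

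\begin{proposition}\label{three}
Let $f_1,f_2,f_3\in C_c^\infty(B)$ have supports whose product lies in $\cE$. Then
\[
 \tr(\cW_\nu f_1\,\cW_\nu f_2\,\cW_\nu f_3)=c_\nu'^3\iiint
 \frac{e^{i\nu S(x,y,z)}}{\det(1-\tau'(v_1))}\,f_1(x)f_2(y)f_3(z)\,d\mu\,d\mu\,d\mu .
\]
Moreover, for $\Phi=S(\cdot,y,z)$, the operator $L_0^\Phi$ is multiplication by
$1/\cD(\gamma_x^{-1}v_1)$.
\end{proposition}

\begin{proof}
The product is of trace class, so its trace is the limit of the traces regularized by
$e^{-2\eta\cN}$. Apply Lemma~\ref{lef} to $U=\Omega_x\Omega_y\Omega_z$, for which
$\phi(\zeta)=\tau(e^{-2\eta}\zeta)$. By the implicit function theorem, the fixed point
tends to $v_1$, uniformly on compact subsets of $\cE$. So the regularized traces tend
uniformly to $(Uk_{v_1}|k_{v_1})/\det(1-\tau'(v_1))$.

The vector $\Omega_xk_{v_1}$ is a unimodular multiple of $k_{v_2}$. Since
$(\Omega_xk_{v_1}|k_{v_1})$ is a value of $\kappa_\nu$, it is positive, and this forces
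$\Omega_xk_{v_1}=e^{i\nu\arg h(v_1,v_2)}k_{v_2}$. Going around the triangle, we get
$U^*k_{v_1}=e^{-i\nu S}k_{v_1}$. Thus $(Uk_{v_1}|k_{v_1})=e^{i\nu S}$, which proves the
first claim.

For the second we may assume $x=0$. We differentiate
$e^{i\nu S}=(Uk_{v_1}|k_{v_1})$ in $x$. The variation of $v_1$ does not contribute,
because $k_{v_1}$ is a unit eigenvector of the unitary operator $U$. Since
$\Omega_{\tanh X}=U_{2X}\Omega_0$, formula \eqref{mom} gives
$d_xS=-4\Im(\cdot|v_1^{v_1})$. Now use Lemma~\ref{symb}.
\end{proof}

\begin{theorem}\label{wkb}
There are smooth $G$-invariant functions $A_j$ on $\cE$, independent of $\nu$, with
\[
 A_0(x,y,z)=\frac{2^d\,\cD(\gamma_x^{-1}v_1)}{\det(1-\tau'(v_1))},
\]
which have the following property. For $l=1,2,3$ let $f_l=a_le^{i\nu\Phi_l}$, where
$\Phi_l\in C^\infty(B)$ is real, $a_l\in C_c^\infty(B)$, and the product of the three
supports lies in $\cE$. Then for every $J$, as $\nu\to\infty$,
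\[
 \int_Bf_1\,(f_2*_\nu f_3)\,d\mu=\Big(\frac{2\nu}\pi\Big)^{2d}\sum_{j<J}\nu^{-j}
 \iiint A_j\,e^{i\nu S}\,f_1(x)f_2(y)f_3(z)\,d\mu\,d\mu\,d\mu+O(\nu^{2d-J}).
\]
\end{theorem}

\begin{proof}
Since $L_0^{\Phi_1}>0$, Lemma~\ref{transp} lets us construct recursively a function
$g=e^{i\nu\Phi_1}\sum_{j<J}\nu^{-j}g_j$, supported in the support of $a_1$, with
$w_\nu(D)g=f_1+O(\nu^{-J})$ in $L^2$. By \eqref{i1}, $\|f_2*_\nu f_3\|_0=O(\nu^M)$ for
some $M$. By Theorem~\ref{main},
\begin{equation}\label{red}
 \int f_1\,(f_2*_\nu f_3)\,d\mu
 =c_\nu^{-1}\tr(\cW_\nu g\,\cW_\nu f_2\,\cW_\nu f_3)+O(\nu^{M-J}).
\end{equation}
This trace is given by Proposition~\ref{three}.

Put $\vartheta=1/\det(1-\tau'(v_1))$, and let $L_j$ be the operators of
Lemma~\ref{transp} for the phase $S(\cdot,y,z)$. Define smooth functions $A'_j$ on $\cE$
by
\[
 L_0A'_0=\vartheta,\qquad \sum_{i+j=l}L_iA'_j=0\quad(l\ge1).
\]
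They are $G$-invariant, and $A_0'=\cD(\gamma_x^{-1}v_1)\,\vartheta$. Let
$A'=\zeta(x)\sum_{j<J}\nu^{-j}A'_j$. Here $\zeta\in C_c^\infty$ equals $1$ near the
support of $a_1$, and is supported so close to it that the relevant triples stay in $\cE$.

On the support of $a_1$ we have
$\vartheta e^{i\nu S}=w_\nu(D)(A'e^{i\nu S})+O(\nu^{-J})$ in $L^2$, uniformly in $y$ and
$z$. The kernel of $w_\nu(D)$ is symmetric, so
\[
 \int g\,\vartheta e^{i\nu S}\,d\mu(x)
 =\int(w_\nu(D)g)\,A'e^{i\nu S}\,d\mu(x)+O(\nu^{-J})
 =\int f_1\,A'e^{i\nu S}\,d\mu(x)+O(\nu^{-J}).
\]
Insert this into \eqref{red}. The constant $c_\nu'^3/c_\nu$ is $2^d(2\nu/\pi)^{2d}$ times
an asymptotic series with leading term $1$. Multiplying $2^d\sum\nu^{-j}A_j'$ by this
series defines the $A_j$. We obtain the assertion with an error $O(\nu^{M'-J})$, where
$M'$ does not depend on $J$. Taking more terms, and estimating the additional ones
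trivially, improves the error to $O(\nu^{2d-J})$.
\end{proof}

\section{Examples}\label{S6}

\begin{example}
For the interval $(-1,1)$ we have $\sigma=\nu/2$ and $\gamma=0$. For the unit disc we
have $\sigma=\nu$ and $\gamma=\frac12$. In both cases put
$s=(\sigma-\gamma)/2+i\lambda/4$. Up to factors independent of $\lambda$,
\[
 \alpha_\nu=|\Gamma(s)|^2,\qquad\beta_\nu=|\Gamma(2s)|^2,\qquad
 E_\nu=|\Gamma(s+\tfrac12)|^{-2},\qquad
 w_\nu=\bigg|\frac{\Gamma(s)}{\Gamma(s+\frac12)}\bigg|^2 .
\]
So Proposition~\ref{rot} reduces to Legendre's duplication formula. Since
$w_\nu(\lambda)\asymp|\lambda|^{-1}$ at infinity, the polynomial loss in the lower bound
of \eqref{i1} cannot be removed.

For the disc, let $L$ be the length of the side through $x$, measured in curvature $-1$.
Then the amplitude of Theorem~\ref{wkb} is $A_0=2\cosh(L/2)/(1-\tau'(v_1))$.
\end{example}

\begin{example}
Let $B$ be the ball of complex $r\times r$ matrices, so that $p=2r$. In the variables
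$y_j=\cosh2t_j$, the measure $d\mu$ has radial part $\prod_{i<j}(y_i-y_j)^2dy$, and
$\kappa_\nu=\prod y_j^{-\nu}$. The Berezin--Karpelevich formula \cite{Hoo} expresses
$\varphi_\lambda$ as a determinant of spherical functions of the disc. Andr\'eief's
identity then gives
\[
 \alpha_\nu(\lambda)=\mathrm{const}\cdot
 \frac{\det\Big(\big|\Gamma\big(\frac{2\nu-2k+1+i\lambda_j}4\big)\big|^2\Big)_{j,k=1}^r}
 {\prod_{i<j}(\lambda_i^2-\lambda_j^2)} .
\]
For $\nu>2r-1$, Theorem~\ref{main} says that this quotient never vanishes on $\R^r$, and
that it agrees with $\beta_\nu^{1/2}$ up to polynomial factors.
\end{example}

\end{document}
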